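\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[An elementary proof of the gap property]{An elementary proof of the gap property for the cubic NLS in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_\pm$ be the operators obtained by linearizing the three-dimensional cubic Schr\"odinger equation at its ground state $Q$. We give a short proof, with no symmetry assumption, that $L_\pm$ have no eigenvalue in $(0,1]$ and no resonance at $1$. The argument also identifies their kernels. The earlier proofs rest on a computer-certified approximation of $Q$. Here a change of unknown removes the potential from the relevant Riccati equations, and a maximum principle supplies the one sharp bound that is still needed. Every computation can be done by hand.
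\end{abstract}
\maketitle

\section{Introduction}

The focusing cubic Schr\"odinger equation
\[
i\partial_t\psi+\Delta\psi+|\psi|^2\psi=0,\qquad (t,x)\in\mathbb R\times\mathbb R^3,
\]
has the standing wave $e^{it}Q$. The ground state $Q=Q(r)$, $r=|x|$, is the unique \cite{C,K} positive decaying radial solution of
\begin{equation}\label{ode}
Q''+\frac2rQ'=Q-Q^3,\qquad Q'(0)=0.
\end{equation}
Separating the real and imaginary parts of a perturbation leads to the operators
\[
L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2 .
\]
Both have essential spectrum $[1,\infty)$, and \eqref{ode} gives
\begin{equation}\label{known}
L_-Q=0,\qquad L_+\partial_jQ=0,\qquad L_+Q=-2Q^3 .
\end{equation}

The gap property says that $(0,1]$ contains no eigenvalue of $L_\pm$ and that $1$ is not a resonance. It is a spectral input to the theory of stable manifolds near $Q$ \cite{S,NS}. Demanet and Schlag \cite{DS} checked it numerically. They also found that it fails once the power $3$ is lowered below about $2.83$, so a proof can be expected to involve some quantitative estimate.

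Costin, Huang and Schlag \cite{CHS} proved the radial case. With exact computer algebra they constructed and certified an approximation of $Q$ with error below $10^{-4}$, and then estimated a Wronskian uniformly in the spectral parameter. Li and Yang \cite{LY} proved the general case, replacing the Wronskian estimate by Sturm comparison. Their proof uses the certified approximation from \cite{CHS}, three more polynomial approximations, and exact Riemann sums with up to $42725$ terms.

The aim of this paper is to prove the theorem of Li and Yang directly from \eqref{ode}, without an approximation theorem for $Q$ and without a computer.

\begin{thm}\label{main}
Neither $L_+$ nor $L_-$ has an eigenvalue in $(0,1]$ on $L^2(\mathbb R^3)$, and neither has a resonance at $1$. Moreover,
\[
\ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\},\qquad \ker L_-=\operatorname{span}\{Q\}.
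\]
\end{thm}

\begin{rem}
Following \cite{S,LY}, a resonance at $1$ is a solution $u\notin L^2$ of $L_\pm u=u$ with $\int|u|^2(1+|x|)^{-\sigma}dx<\infty$ for every $\sigma>1$. Only $\sigma=2$ will be used.
\end{rem}

The same proof describes the rest of the discrete spectrum.

\begin{cor}\label{cor}
We have $\sigma(L_-)=\{0\}\cup[1,\infty)$ and $\sigma(L_+)=\{-\gamma,0\}\cup[1,\infty)$, where $-\gamma<0$ is a simple eigenvalue with a radial eigenfunction.
\end{cor}

Let us outline the argument. Both operators, all spherical harmonics and all values of the spectral parameter are compared with the single problem
\begin{equation}\label{F}
F''+3Q^2F=0,\qquad F(0)=0,\quad F'(0)=-1 .
\end{equation}

\begin{prop}\label{key}
There is $z>0$ such that $F<0$ on $(0,z)$ and $F>0$ on $(z,\infty)$. Furthermore $\lim_{r\to\infty}F'(r)>0$.
\end{prop}

This proposition holds the difficulty of the problem, and in \cite{LY} it is verified by computer. Our proof is based on two observations about the function
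\[
\theta=-rQ'/Q .
\]

\textsf{A maximum principle.} The function $\theta$ solves $r^2\theta''=2\theta((\theta-1)^2-r^2)$. Although $L_+$ has a negative eigenvalue, this equation admits a comparison argument. One explicit subsolution therefore gives a lower bound for $\theta$ on the whole half-line.

\textsf{Cancellation of the potential.} The quotient $rQ^2F/F'$ solves a Riccati equation in which $Q^2$ appears only as a source term. The Riccati equation for $\theta$ has the same source term, so it drops out of the difference. The same happens with $F/r$ in place of $F$. The resulting equations, \eqref{Z} and \eqref{S}, involve only $r$ and $\theta$, and explicit barriers control them.

\begin{rem}
Several ingredients are borrowed. Comparing with the threshold solution past its first zero, and discarding the high harmonics by means of $r^2Q^2<2$, are ideas of \cite{LY}. The function $\theta$ is familiar from Kwong's uniqueness proof \cite{K}. The proof of Lemma \ref{lower} is the sliding method \cite{BN} in the variable $\log r$. The use of the positive functions $Q$ and $-Q'$ to find the kernels is classical \cite{W,CGNT}. The constants in the subsolution and the barriers were chosen with the help of the approximate values of $Q$ in \cite{CHS}, but no result of \cite{CHS} or \cite{LY} enters the proofs.
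\end{rem}

Section \ref{sec2} contains the estimates for $Q$. In Section \ref{sec3} we deduce Theorem \ref{main} and Corollary \ref{cor} from Proposition \ref{key}, which is then proved in Sections \ref{sec4} and \ref{sec5}. Two inequalities between explicit functions are checked in the appendix.

\subsection*{Notation}
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$, so that $\ddot y-\dot y=r^2y''$. We put $X=r^2Q^2$ and
\begin{equation}\label{Theta}
\tau=\sqrt{16r^2+25}-5,\qquad \Theta=\frac{16r^2}{8r^2+3}+\frac\tau4,\qquad r_1=\frac{\sqrt{21}}8 .
\end{equation}
The function $\Theta$ is increasing. At $r=r_1$ we have $\tau=\frac12$ and $\Theta=\frac{127}{120}>1$. Note also that $r_1^2<\frac13$.

\section{Riccati comparison and estimates for the ground state}\label{sec2}

We begin with a standard fact about differential inequalities.

\begin{lem}\label{comp}
Let $m$ be continuous and $d$ be $C^1$ on an interval $I\subset(0,\infty)$.
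\begin{enumerate}
\item If $\dot d\ge md$ on $I$ and $d(a)>0$, then $d>0$ on $I\cap[a,\infty)$.
\item Suppose that $I$ has left endpoint $0$, that $d(0^+)=0$, and that $m\le0$ near $0$. If $\dot d>md$ on $I$, then $d>0$ on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in I$, the function $d(r)\exp\int_r^a m(\rho)\frac{d\rho}\rho$ is nondecreasing. In case (2) it is strictly increasing and tends to $0$ as $r\to0$.
\end{proof}

We take for granted only the following classical facts \cite{BL,GNN}: $Q$ is smooth on $\mathbb R^3$, $Q'<0$ for $r>0$, and $Q,Q'$ decay exponentially.

Thus $p=\theta/r^2$ is a smooth even function of $r$, positive for $r>0$. By \eqref{ode},
\begin{equation}\label{p0}
Q(0)^2=1+3p(0).
\end{equation}
Hence $p(0)>0$ too, since $Q(0)=1$ would force $Q\equiv1$. Next, $w=rQ$ solves $w''=(1-Q^2)w$. For large $r$ it is convex and tends to $0$, so it decreases, and
\[
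0\le w'(r)+w(r)=\int_r^\infty e^{r-\rho}Q^2w\,d\rho\le Q(r)^2w(r).
\]
Since $\theta=1-rw'/w$, this gives
\begin{equation}\label{infty}
\theta(r)/r\to1\qquad\text{as } r\to\infty .
\end{equation}

In terms of $\theta$ and $X$, equation \eqref{ode} reads
\begin{equation}\label{sys}
\dot\theta=\theta^2-\theta-r^2+X,\qquad \dot X=2(1-\theta)X .
\end{equation}
Differentiating the first equation and eliminating $X$, we find
\begin{equation}\label{theta}
\ddot\theta-\dot\theta=r^2\theta''=2\theta\big((\theta-1)^2-r^2\big).
\end{equation}

\begin{lem}\label{lower}
We have $\theta\ge\Theta$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Regard $p$ and the decreasing function
\[
q=\frac{\Theta}{r^2}=\frac{16}{8r^2+3}+\frac4{\sqrt{16r^2+25}+5}
\]
as smooth positive radial functions on $\mathbb R^5$, with Laplacian $\Delta_5=\partial_r^2+\frac4r\partial_r$. Equation \eqref{theta} becomes
\[
\Delta_5p=2p\,(r^2p^2-2p-1).
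\]
By Lemma \ref{A1}, $q$ satisfies the same relation with $\ge$ in place of $=$. Hence $q_\mu(r)=\mu^2q(\mu r)$ satisfies
\[
\Delta_5q_\mu\ge2q_\mu\,(r^2q_\mu^2-2q_\mu-\mu^2).
\]
Both $rp$ and $rq$ tend to $1$ at infinity, so $p$ and $q$ are comparable to $(1+r)^{-1}$. In particular $q_\mu\le C\mu p$ for $0<\mu\le1$. There is therefore a largest $\mu\in(0,1]$ with $q_\mu\le p$.

Suppose that $\mu<1$. At a point of $\mathbb R^5$ where $q_\mu=p$ we would have
\[
0\le\Delta_5(p-q_\mu)\le2p\,(\mu^2-1)<0 .
\]
So $q_\mu/p<1$ everywhere. As $q_\mu/p\to\mu$ at infinity, $\sup q_\mu/p<1$. Then $q_\nu\le(\nu/\mu)^2q_\mu\le p$ for $\nu$ slightly larger than $\mu$, which contradicts maximality. Hence $\mu=1$.
\end{proof}

\begin{lem}\label{Q}
The functions $\theta$ and $X$ have the following properties.
\begin{enumerate}
\item On $(0,r_1]$ we have $\theta>3r^2$ and $\dot\theta>\theta(2-\theta)$.
\item There is $r_0\in(0,r_1)$ such that $\theta<1$ on $(0,r_0)$ and $\theta>1$ on $(r_0,\infty)$.
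\item $X<2$ on $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $[0,r_1]$ we have $p\ge q(r_1)>r_1^{-2}>3$. By \eqref{theta}, the function $E=\dot\theta-\theta(2-\theta)$ satisfies
\[
\dot E=(2\theta-1)E+\theta(\theta-2r^2)>(2\theta-1)E\qquad\text{on }(0,r_1].
\]
Lemma \ref{comp}(2) gives $E>0$ there.

(2) We have $\theta(0)=0$, and $\theta\ge\Theta>1$ on $[r_1,\infty)$. By (1), $\dot\theta>0$ wherever $\theta=1$. So the value $1$ is taken exactly once.

(3) By \eqref{sys} and (2), $X$ is largest at $r_0$. On $(0,r_0]$,
\[
r\frac{d}{dr}\log\frac X{\theta(2-\theta)}=-\frac{2(1-\theta)E}{\theta(2-\theta)}\le0 .
\]
Comparing the values at $r_0$ and $0^+$ and using \eqref{p0}, we get
\[
X(r_0)\le\frac{1+3p(0)}{2p(0)}<2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sec3}

In this section we assume Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
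Let $k\in\{1,3\}$ and $\lambda\le1$, and suppose that
\[
(-\Delta+1-kQ^2)u=\lambda u,\qquad \int_{\mathbb R^3}\frac{|u|^2}{(1+|x|)^2}\,dx<\infty .
\]
This covers eigenfunctions and resonances at once. By elliptic regularity $u$ is smooth, and we may take it real. For a real spherical harmonic $Y$ of degree $l$, put $f(r)=r\int_{\mathbb S^2}u(r\omega)Y(\omega)\,d\omega$. Then $f$ is smooth on $[0,\infty)$, $f(0)=0$, and
\[
f''+Uf=0,\qquad U=kQ^2-(1-\lambda)-\frac{l(l+1)}{r^2}\le3Q^2 .
\]
Also $\int_0^\infty f^2(1+r)^{-2}dr<\infty$, whence
\begin{equation}\label{growth}
\liminf_{r\to\infty}|f(r)|/r=0 .
\end{equation}
Assume that $f\not\equiv0$.

\textsf{Step 1: $f$ has no positive zero.} The Wronskian $W=f'F-fF'$ satisfies
\[
W'=(3Q^2-U)fF .
\]
Suppose that $f(a)=0$ with $a>0$. Then $f'(a)\neq0$.

If $a<z$, let $b\ge0$ be the preceding zero of $f$, and choose the sign so that $f>0$ on $(b,a)$. Since $F<0$ on $(0,a]$, we have $W(b)\le0$ and $W'\le0$ on $(b,a)$. This contradicts $W(a)=f'(a)F(a)>0$.

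If $a\ge z$, choose the sign so that $f'(a)>0$. Then $W(a)\ge0$, and $W'\ge0$ to the right of $a$ as long as $f>0$. So $f/F$ is nondecreasing there, and $f$ cannot vanish again. Hence $f\ge cF$ on $[a+1,\infty)$ for some $c>0$. As $F$ grows linearly, this contradicts \eqref{growth}.

From now on we may assume that $f>0$ on $(0,\infty)$.

\textsf{Step 2: the case $l(l+1)\ge2k$.} Here $U<0$ by Lemma \ref{Q}(3). So $f$ is convex and $f/r$ is nondecreasing, again contradicting \eqref{growth}.

\textsf{Step 3: the remaining cases.} Let $0\le\lambda\le1$, and define $\phi$ and $\kappa$ by
\[
\begin{array}{c|ccc}
(k,l)&(1,0)&(3,1)&(3,0)\\ \hline
\phi&rQ&-rQ'&rQ\\
\kappa&\lambda&\lambda&\lambda+2Q^2
\end{array}
\]
In each case $\phi$ is positive and bounded on $(0,\infty)$, and $\phi(0)=0$. By \eqref{known}, $\phi''+U\phi=\kappa\phi$. Therefore
\[
\phi^2\,(f/\phi)'=f'\phi-f\phi'=-\int_0^r\kappa f\phi\,d\rho .
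\]
If $\kappa>0$, then $(f/\phi)'\le-c<0$ on $[1,\infty)$, which is impossible because $f/\phi>0$. Thus $\kappa\equiv0$. This means that $\lambda=0$, that $(k,l)$ is $(1,0)$ or $(3,1)$, and that $f$ is a multiple of $\phi$.

The spherical harmonics are complete, so $u=0$ if $0<\lambda\le1$. If $\lambda=0$, then $u$ is a multiple of $Q$ when $k=1$, and a combination of the functions $Q'(r)x_j/r=\partial_jQ$ when $k=3$. Conversely, these functions lie in the kernels by \eqref{known}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u$ be a real eigenfunction with $\lambda<0$. Steps 1 and 2 apply to it. In the cases $(k,l)=(1,0)$ and $(3,1)$, orthogonality of $u$ to the kernel gives $\int_0^\infty f\phi\,dr=0$, so $f\equiv0$ by Step 1. Hence $k=3$, and $u$ is radial and of one sign. Two such functions cannot be orthogonal, so $L_+$ has at most one negative eigenvalue, counted with multiplicity. It has one because $\langle L_+Q,Q\rangle=-2\int Q^4<0$.
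\end{proof}

\section{The solution $F$ changes sign before $r_0$}\label{sec4}

\begin{lem}\label{inner}
The function $F$ has exactly one zero in $(0,r_0]$. At $r=r_0$ we have $F>0$, $F'>0$ and
\begin{equation}\label{match}
\frac{XF}{\dot F}<\frac{2r_0^2}{4+r_0^2}.
\end{equation}
\end{lem}

\begin{proof}
The function $h=F/r$ solves $\ddot h+\dot h+3Xh=0$, with $h(0)=-1$. From $r\dot h=-3\int_0^rXh\,d\rho$ we get $\dot h\sim Q(0)^2r^2$ as $r\to0$. Let $(0,a)$ be the maximal interval on which $\dot h>0$. There we define
\[
G=\frac{Xh}{\dot h},\qquad Z=G-\theta+1 .
\]
Then $G(0^+)=-1$ and $Z(0^+)=0$. By \eqref{sys},
\[
\dot G=3G^2+(3-2\theta)G+X .
\]
When we subtract the equation for $\theta$, the term $X$ cancels and we are left with
\begin{equation}\label{Z}
\dot Z=3Z^2+(4\theta-3)Z+r^2 .
\end{equation}

On $(0,r_0]$ put $Z_1=r^2/(5-3\theta)$. Differentiation and Lemma \ref{Q}(1) give
\[
\dot Z_1-3Z_1^2-(4\theta-3)Z_1-r^2
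=\frac{r^2}{(5-3\theta)^2}\Big[3\big(\dot\theta-\theta(2-\theta)\big)+(\theta-3r^2)\Big]>0 .
\]
Apply Lemma \ref{comp}(2) to $d=Z$ with $m=3Z+4\theta-3$, and to $d=Z_1-Z$ with $m=3(Z+Z_1)+4\theta-3$. In both cases $m(0^+)=-3$. We obtain
\[
0<Z<Z_1\qquad\text{on }(0,a)\cap(0,r_0].
\]
In particular $G$ is bounded there. If $a\le r_0$, then $\dot h(a)=0$, and $Xh=G\dot h$ forces $h(a)=0$, which is impossible for a nontrivial solution. So $a>r_0$.

Since $\theta(r_0)=1$, we have $0<G(r_0)<r_0^2/2$. Thus $h$ increases strictly on $[0,r_0]$ from $-1$ to a positive value, and has exactly one zero there. Finally, Lemma \ref{Q}(3) shows that at $r_0$
\[
\frac{\dot F}{XF}=\frac1G+\frac1X>\frac2{r_0^2}+\frac12 .\qedhere
\]
\end{proof}

\section{Linear growth after $r_0$}\label{sec5}

\begin{proof}[Proof of Proposition \ref{key}]
Let $I=[r_0,b)$ be the maximal interval on which $F'>0$. By Lemma \ref{inner}, it suffices to show that $b=\infty$ and that $F'$ has a positive limit. On $I$ we have $F\ge F(r_0)>0$, and we define
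\[
H=\frac{XF}{\dot F}=\frac{rQ^2F}{F'},\qquad S=\theta-\frac12-H .
\]
From $\ddot F-\dot F+3XF=0$ and \eqref{sys} we get $\dot H=3H^2+(1-2\theta)H+X$. Once more $X$ cancels:
\begin{equation}\label{S}
\dot S=\mathcal N(\theta,S),\qquad \mathcal N(\theta,S):=(4\theta-2)S-3S^2-r^2-\frac14 .
\end{equation}
For $S>0$ the right side increases with $\theta$. Lower bounds for $\theta$ are therefore all we need.

\textsf{Step 1: two barriers.} Consider the positive functions
\begin{equation}\label{bar}
S_1=\frac12-\frac{2r^2}{4+r^2}\quad(r_0\le r\le r_1),\qquad
S_2=\frac{\tau+1}8+\frac5{64\tau}\quad(r\ge r_1).
\end{equation}
On $[r_0,r_1]$ we have $\theta\ge1$ and $r^2<\frac13$, so
\[
\mathcal N(\theta,S_1)-\dot S_1\ge\mathcal N(1,S_1)-\dot S_1=\frac{r^2(8-18r^2-r^4)}{(4+r^2)^2}>0 .
\]
On $[r_1,\infty)$, Lemmas \ref{lower} and \ref{A2} give
\[
\mathcal N(\theta,S_2)-\dot S_2\ge\mathcal N(\Theta,S_2)-\dot S_2>0 .
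\]
Moreover $S(r_0)>S_1(r_0)$ by \eqref{match}, and
\[
S_1(r_1)=\frac12-\frac{42}{277}>\frac12-\frac5{32}=S_2(r_1).
\]
Apply Lemma \ref{comp}(1) to $d=S-S_j$ with $m=4\theta-2-3(S+S_j)$, first for $j=1$ and then for $j=2$. This yields
\begin{equation}\label{Sbound}
S>S_1\quad\text{on }I\cap[r_0,r_1],\qquad S>S_2\quad\text{on }I\cap[r_1,\infty).
\end{equation}
In particular $H<\theta$ on $I$, that is, $\dot F>XF/\theta$. So $F'$ cannot vanish at a finite $b$, and $b=\infty$.

\textsf{Step 2: the limit of $F'$.} Since $F''<0$ on $I$, the derivative $F'$ decreases to a nonnegative limit, and $Q^2F\to0$. If the limit were $0$, l'H\^opital's rule and \eqref{infty} would give
\[
\lim_{r\to\infty}\frac Hr=\lim_{r\to\infty}\frac{(Q^2F)'}{F''}
=\lim_{r\to\infty}\Big(\frac{2\theta}{3r}-\frac{F'}{3F}\Big)=\frac23 .
\]
But $S_2/r\to\frac12$, so \eqref{Sbound} and \eqref{infty} give $\limsup H/r\le\frac12$. Hence the limit of $F'$ is positive.
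\end{proof}

\appendix

\section{Two explicit inequalities}

The ground state plays no role in this appendix. Put $N=\tau^2+10\tau+6$. From \eqref{Theta},
\[
16r^2=\tau(\tau+10),\qquad \dot\tau=\frac{\tau(\tau+10)}{\tau+5},\qquad \Theta=\frac\tau4+2-\frac{12}N .
\]

\begin{lem}\label{A1}
For $r>0$ we have $\mathcal R:=r^2\Theta''-2\Theta\big((\Theta-1)^2-r^2\big)>0$.
\end{lem}

\begin{proof}
Write $\Theta=A+v$ with $A=16r^2/(8r^2+3)$ and $v=\tau/4$. Then $2r^2=2v^2+5v$, and
\[
r^2A''=2A(A-1)^2-A^2,\qquad
r^2v''=\frac{25\tau(\tau+10)}{4(\tau+5)^3}=2v-\frac{20v^2}{\tau+5}+\frac{\tau^3(3\tau+20)}{4(\tau+5)^3}.
\]
Expanding $\mathcal R$ gives
\[
\mathcal R=r^2v''-2v+9v^2+(13-4v)Av-(1+6v)A^2 .
\]
We drop the last term of $r^2v''$ and substitute $A/v=8(\tau+10)/N$:
\begin{align*}
\frac{\mathcal R}{v^2}&\ge\frac{9\tau+25}{\tau+5}-\frac{8(\tau+10)(\tau^3+9\tau^2+4\tau+2)}{N^2}\\
&=\frac{\tau^5+13\tau^4-4\tau^3-216\tau^2+1484\tau+100}{(\tau+5)N^2}.
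\end{align*}
The numerator is positive, because $4\tau^3+216\tau^2$ is at most $1180\tau$ when $\tau\le5$, and at most $13\tau^4$ when $\tau\ge5$.
\end{proof}

\begin{lem}\label{A2}
With $\mathcal N$ and $S_2$ as in \eqref{S} and \eqref{bar}, we have $\Gamma:=\mathcal N(\Theta,S_2)-\dot S_2>0$ for $\tau\ge\frac12$.
\end{lem}

\begin{proof}
Put $T=8\tau^2+8\tau+5$, so that $S_2=T/(64\tau)$. Then
\[
\Gamma=\Big(\tau+6-\frac{48}N\Big)\frac T{64\tau}-\frac{3T^2}{(64\tau)^2}-\frac{\tau^2+10\tau+4}{16}-\frac{8\tau^2-5}{64\tau}\Big(1+\frac5{\tau+5}\Big).
\]
Collecting terms,
\begin{align*}
(64\tau)^2\,\Gamma&=64\tau^4+128\tau^3+1936\tau^2+2000\tau-75-\frac{320\tau(8\tau^2-5)}{\tau+5}-\frac{3072\,\tau T}N\\
&=\frac{\Pi(\tau)}{(\tau+5)N},
\end{align*}
where
\[
\Pi(\tau)=64\tau^7+1088\tau^6+4880\tau^5-10048\tau^4-19035\tau^3+46715\tau^2-11400\tau-2250 .
\]
With $\tau=(1+t)/2$ and $t\ge0$,
\[
8\Pi=4t^7+164t^6+2120t^5+3256t^4-24071t^3+20505t^2+71003t+7131 .
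\]
The only negative term is absorbed by the inequalities $2000t^5+50000t\ge20000t^3$ and $3200t^4+20000t^2\ge16000t^3$.
\end{proof}

\end{document}
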